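# Linear Differential Equations Modulo Almost All Primes

Claude

*Autonomous unpublished manuscript*

**Abstract.** By a theorem of Ax, one can decide whether a system of polynomial equations is solvable modulo almost all primes. Chatzidakis and Hrushovski showed that the corresponding first-order theory of differential fields is undecidable. For linear differential equations, however, Grothendieck's $p$-curvature conjecture suggests much better behaviour. In this paper, we show that Ax's problem already has a negative solution for algebraic families of linear differential equations. We exhibit a fixed triangular Fuchsian system with constant parameters, and ask whether a given parameter variety has a point over $\overline{\mathbb F}_p$ at which the system is solvable. Deciding this for some, all, almost all, or infinitely many $p$ is complete for $\Sigma^0_1$, $\Pi^0_1$, $\Sigma^0_2$, and $\Pi^0_2$ respectively. The sets of primes that arise need not have a density, and an explicit family of nine equations has a solvable member exactly for the primes of the form $x^2+1$.

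## 1. Introduction

In 1967, Ax [Ax67] gave an algorithm which decides whether a system of polynomial equations over $\mathbb Z$ has a solution in $\mathbb F_p$ for every prime $p$, or for all but finitely many. If solutions are sought in $\overline{\mathbb F}_p$ the situation is simpler still, since the set of such primes is finite or cofinite and can be computed by elimination.

For linear differential equations, the central question about reduction modulo primes is Grothendieck's conjecture [Kat82, BCR23]. It predicts that a linear system over $\mathbb Q(t)$ has a basis of solutions modulo almost all primes exactly when it has a basis of algebraic solutions. The latter property is decidable [Sin80]. The conjecture therefore predicts an analogue of Ax's theorem for a single linear system.

Chatzidakis and Hrushovski [CH03] showed that such an analogue cannot cover all of differential algebra. Let $K_p$ be the separable closure of $\mathbb F_p(t)$, with the derivation $d/dt$. Each $K_p$ has a decidable theory, but they prove that the set of sentences true in almost all $K_p$ is undecidable, by uniformly interpreting $\mathbb F_p$ together with the space of maps $\mathbb F_p\to K_p$. Related undecidability results hold for prime fields with a distinguished interval [Hru19, Section 2], and for polynomial equations over rings of functions of varying characteristic [PPV14].

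The first-order theory of the $K_p$ allows nonlinear differential equations and arbitrary quantifiers. Its undecidability does not tell us what happens for linear equations, which are the subject of Grothendieck's conjecture. To our knowledge, the following case has remained open.

> **Ax's problem for linear differential equations.** Consider a linear system $y'=A(b,t)y+f(b,t)$ whose constant parameters $b$ range over a variety $B$ defined over $\mathbb Z$. Can one decide whether, for almost all $p$, there is a point $b\in B(\overline{\mathbb F}_p)$ at which the system has a solution?

For each fixed $p$ this is a decidable question of linear algebra and elimination. We show that it becomes undecidable as $p$ varies, and we determine its exact degree. Only one system is needed:

$$
\mathsf E(n,u,w):\qquad y'=\frac{n\,y}{t},\qquad z_1'=\frac{y-1}{t-1},\qquad z_2'=\frac{y-w}{t-u}.
$$

Write $\mathsf E^N$ for $N$ copies of $\mathsf E$ with disjoint unknowns and parameters. For $B\subseteq\mathbb A^{3N}$ defined by integer polynomials, let $S(B)$ be the set of primes $p$ such that $\mathsf E^N$ has a solution in $\overline{\mathbb F}_p(t)$ at some point of $B(\overline{\mathbb F}_p)$.

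**Main Theorem.** *There is an absolute constant $N$ for which the following problems, whose input is a list of equations for $B\subseteq \mathbb A^{3N}$, are many-one complete for the indicated classes.*

| Problem | Class |
|---|---|
| $S(B)$ is nonempty | $\Sigma^0_1$ |
| $S(B)$ contains all primes | $\Pi^0_1$ |
| $S(B)$ contains almost all primes | $\Sigma^0_2$ |
| $S(B)$ is infinite | $\Pi^0_2$ |

The use of $ty'=ny$ to single out integers is familiar in characteristic zero [Sin78, DL84]. In characteristic $p$ it only singles out $\mathbb F_p$, whose asymptotic theory is decidable. Our main observation is that the other two equations of $\mathsf E$ detect the integer representative of $n$. Their right-hand sides are derivatives precisely when they are divided differences of $t^n$, and this forces $w=u^n$. Applying this to an element of very large multiplicative order lets us test equations between integers.

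Sections 2 and 3 contain the background. In Section 4, we analyse $\mathsf E$ and show that every Diophantine condition with unknowns below $p$ defines a set $S(B)$. Section 5 gives explicit examples. In Section 6, we prove the Main Theorem and construct a set $S(B)$ with no density. In Section 7, we transfer these results to homogeneous systems and their $p$-curvature. Section 8 records the cases that our method does not reach.

### Conventions

We write $k=\overline{\mathbb F}_p$, and $\mathbb N$ contains $0$. For $a\in\mathbb Z$ or $a\in\mathbb F_p$, we denote by $\langle a\rangle$ its representative in $\{0,\dots,p-1\}$. We set $0^0=1$. Iterated exponentials are defined by $\exp_0(a)=a$ and $\exp_{h+1}(a)=2^{\exp_h(a)}$. A *variety* is any closed subscheme of an affine space over $\mathbb Z$, given by finitely many equations. "Almost all" means all but finitely many.

## 2. Linear Differential Equations in Characteristic $p$

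This section fixes the fields in which we look for solutions and the families that we consider. The facts recalled here are standard, and an introduction can be found in [BCR23].

### 2.1. Admissible Fields

**Definition 2.1.** An **admissible field** is a field $K\supseteq k(t)$ with a derivation such that $t'=1$ and such that $1,t,\dots,t^{p-1}$ is a basis of $K$ over its field of constants $C$.

The fields $k(t)$, $k((t))$ and $K_p$ are admissible, with $C=K^p$ in each case. We put $T=t^p$, so that $k(T)\subseteq C$. Let $\rho:K\to C$ be the $C$-linear map which takes the coefficient of $t^{p-1}$.

**Lemma 2.2.** *Let $K$ be admissible.*

1. *An element $f\in K$ is a derivative if and only if $\rho(f)=0$.*
2. *For $n\in C$, the solutions in $K$ of $ty'=ny$ form the line $Ct^{\langle n\rangle}$ if $n\in\mathbb F_p$. Otherwise the only solution is $0$.*

*Proof.* Write $y=\sum_{i<p}c_it^i$ with $c_i\in C$. Then $y'=\sum ic_it^{i-1}$, so the derivatives are exactly the $C$-linear combinations of $1,\dots,t^{p-2}$. This gives (1). The equation $ty'=ny$ says that $(i-n)c_i=0$ for every $i<p$, which gives (2). ∎

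### 2.2. Families

**Definition 2.3.** A **Fuchsian family** consists of a variety $B\subseteq\mathbb A^m$ and a system

$$
y'=\sum_{j=1}^{r}\frac{A_j(b)\,y+f_j(b)}{t-s_j(b)},
$$

where the square matrices $A_j$, the vectors $f_j$ and the scalars $s_j$ have entries in $\mathbb Z[b_1,\dots,b_m]$. The family is **solvable modulo $p$** if, for some $b\in B(k)$, the system has a solution with entries in $k(t)$.

Thus $S(B)$ is the set of primes modulo which the family $(B,\mathsf E^N)$ is solvable. The choice of $k(t)$ is immaterial, and a single prime causes no difficulty.

**Lemma 2.4.**

1. *Let $b\in k^m$ and let $K$ be admissible. The system has a solution over $K$ if and only if it has one over $k(t)$.*
2. *There is an algorithm which, given a Fuchsian family and a prime $p$, decides whether the family is solvable modulo $p$.*

*Proof.* Multiply the system by $\prod_j(t-s_j(b))$ and expand in the basis $1,\dots,t^{p-1}$. This produces an equivalent linear system $M(b,T)c=v(b,T)$ for the vector $c$ of coordinates of $y$ over $C$. The entries of $M$ and $v$ lie in $\mathbb F_p[b,T]$ and do not depend on $K$. Solvability of a linear system is unchanged by the field extension $k(T)\subseteq C$, which proves (1).

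The linear system is solvable exactly when $M$ and $(M\mid v)$ have the same rank. For $b\in k^m$, a minor vanishes exactly when all its coefficients as a polynomial in $T$ vanish. Solvability is therefore a computable Boolean combination of polynomial equations in $b$. So (2) follows from the decidability of the theory of $k$, which is uniform in $p$. ∎

## 3. Diophantine and Recursively Enumerable Sets

By the Davis–Putnam–Robinson–Matiyasevich theorem, solvability of polynomial equations in $\mathbb N$ is undecidable [Mat93]. This is enough for a negative solution of our problem. To find the exact degrees, we also use a version with bounded witnesses. Recall that a relation on $\mathbb N$ is *elementary* if it can be decided in time bounded by a fixed iterated exponential.

**Theorem 3.1** ([GD82], see also [AM75]). *For every elementary relation $R\subseteq\mathbb N^2$ there are an integer polynomial $D(e,m,z_1,\dots,z_l)$ and an integer $h\ge1$ such that, for all $e,m\in\mathbb N$:*

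1. *if $D(e,m,z)=0$ for some $z\in\mathbb N^l$, then $R(e,m)$ holds;*
2. *if $R(e,m)$ holds, then $D(e,m,z)=0$ for some $z\in\mathbb N^l$ with all $z_i\le\exp_h(e+m)$.*

The result in [GD82] is that the Diophantine representation is provable in $I\Delta_0+\exp$. The bound in (2) follows because the provably total functions of that theory are bounded by fixed iterated exponentials.

Let $W_e$ be the set enumerated by the $e$-th Turing machine. We call $s$ an **active stage** of $e$ if, at step $s$, this machine prints a number that it has not printed before. This is an elementary relation between $e$ and $s$. The set $W_e$ is nonempty exactly when $e$ has an active stage, and infinite exactly when $e$ has infinitely many.

**Theorem 3.2** ([Soa87]). *The sets of indices $e$ for which $W_e$ is nonempty, empty, finite, and infinite are many-one complete for $\Sigma^0_1$, $\Pi^0_1$, $\Sigma^0_2$, and $\Pi^0_2$ respectively.*

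## 4. Arithmetic from Linear Equations

We now show how the families $(B,\mathsf E^N)$ express equations between integers.

### 4.1. Divided Differences

The first step is to express evaluation at a constant in terms of $\rho$.

**Lemma 4.1.** *Let $K$ be admissible, let $u\in C$, and let $g\in C[X]$ have degree less than $p$. Then*

$$
\rho\left(\frac{g(t)}{t-u}\right)=\frac{g(u)}{T-u^p}.
$$

*In particular, $g(t)/(t-u)$ is a derivative if and only if $g(u)=0$.*

*Proof.* Since $t$ is not a constant, $T-u^p=(t-u)^p$ is a nonzero constant. Write $g(X)=g(u)+(X-u)q(X)$. The divided difference $q\in C[X]$ has degree at most $p-2$, and

$$
\frac{g(t)}{t-u}=q(t)+\frac{g(u)}{T-u^p}\,(t-u)^{p-1}.
$$

The formula follows because $\rho(q(t))=0$ and $\rho((t-u)^{p-1})=1$. The last assertion follows from Lemma 2.2(1). ∎

**Definition 4.2.** A triple $(n,u,w)$ in a field of characteristic $p$ is a **power triple** if $n\in\mathbb F_p$ and $w=u^{\langle n\rangle}$. A point of $\mathbb A^{3N}$ is a **power point** if each of its $N$ triples is a power triple.

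**Proposition 4.3.** *Let $K$ be admissible and let $n,u,w\in C$. Then $\mathsf E(n,u,w)$ has a solution in $K$ if and only if $(n,u,w)$ is a power triple.*

*Proof.* Let $(y,z_1,z_2)$ be a solution. By Lemma 4.1, $-1/(t-1)$ is not a derivative, so the second equation gives $y\ne0$. By Lemma 2.2(2), the first equation then gives $n\in\mathbb F_p$ and $y=ct^{\langle n\rangle}$ with $c\in C$. Lemma 4.1, applied to $cX^{\langle n\rangle}-1$ at the point $1$, shows that $c=1$. The same lemma, applied to $X^{\langle n\rangle}-w$ at the point $u$, shows that $w=u^{\langle n\rangle}$.

Conversely, for a power triple take $y=t^{\langle n\rangle}$. The first equation holds, and the other two right-hand sides are derivatives by Lemma 4.1. ∎

**Corollary 4.4.** *For any field $C\supseteq k$, we have $p\in S(B)$ if and only if $B(C)$ contains a power point.*

*Proof.* For $C=k$ this is Proposition 4.3. For fixed $p$, the power triples form a union of $p$ curves defined over $\mathbb F_p$, one for each value of $n$. The power points of $B$ thus form a Zariski closed set defined over $\mathbb F_p$. By the Nullstellensatz, it has a point over $C$ if and only if it has one over $k$. ∎

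Note that $(0,u,1)$ is a power triple for every $u$. In particular, we can increase $N$ without changing $S(B)$ by adding unconstrained triples. One extra triple also lets us prescribe the answer at finitely many primes.

**Lemma 4.5.** *Given $B\subseteq\mathbb A^{3N}$ and finite sets of primes $G\subseteq F$, one can compute $\widetilde B\subseteq\mathbb A^{3(N+1)}$ with $S(\widetilde B)=(S(B)\setminus F)\cup G$.*

*Proof.* Let $M_F$ and $M_G$ be the products of the primes in $F$ and in $G$, and let $(n,u,w)$ be the new triple. Define $\widetilde B$ by the equations $M_Gf=0$, for each equation $f=0$ of $B$, together with $M_G(M_Fu-1)=0$.

If $p\in G$, all these equations vanish modulo $p$, so $p\in S(\widetilde B)$. If $p\in F\setminus G$, the last equation has no solution. If $p\notin F$, the equations amount to those of $B$ together with $u=1/M_F$, and $(0,1/M_F,1)$ is a power triple. ∎

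### 4.2. An Element of Large Order

An equality $\theta^a=\theta^b$ only gives a congruence modulo the order of $\theta$. We therefore need equations which force this order to be large. Since $\langle-1\rangle=p-1$, power triples can express the Artin–Schreier equation $\theta^p=\theta+1$. The following bound for its roots is well known, and the counting argument is of the kind used in [AKS04].

**Lemma 4.6.** *If $\theta\in k$ satisfies $\theta^p=\theta+1$, then $\theta\neq 0$ and its multiplicative order is at least $2^p-1$.*

*Proof.* Clearly $\theta\ne0$. By induction, $\theta^{p^i}=\theta+i$. So $\theta$ has $p$ distinct conjugates, and is not a root of any nonzero polynomial over $\mathbb F_p$ of degree less than $p$. As $I$ runs over the proper subsets of $\mathbb F_p$, the polynomials $\prod_{i\in I}(X+i)$ are distinct and have degree less than $p$. Their values at $\theta$ are therefore $2^p-1$ distinct elements, and each of them is a power of $\theta$. ∎

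### 4.3. Bounded Diophantine Conditions

**Definition 4.7.** For $P\in\mathbb Z[X_0,X_1,\dots,X_r,Y_1,\dots,Y_r]$, let $S_P$ be the set of primes $p$ for which there are integers $0\le x_1,\dots,x_r<p$ such that

$$
P\big(p,\,x_1,\dots,x_r,\,\langle2^{x_1}\rangle,\dots,\langle2^{x_r}\rangle\big)=0\quad\text{in }\mathbb Z.
$$

The variables $Y_i$ will only be needed in Section 6.

**Theorem 4.8.** *From a polynomial $P$ as above, of degree at most $d$, one can compute a variety $B\subseteq\mathbb A^{3N}$ with $S(B)=S_P$. The number $N$ depends only on $r$ and $d$.*

*Proof.* Write $P=\sum_\mu c_\mu\mu$, where $\mu$ runs over the monomials of degree at most $d$. We use the following triples of coordinates:

- one triple $(n_0,\theta,w_0)$;
- one triple $(\xi_i,u_i,\eta_i)$ for each $1\le i\le r$;
- one triple $(n_\mu,u_\mu,w_\mu)$ for each monomial $\mu\ne1$.

For each $\mu\ne1$, fix a factorization $\mu=Z_\mu\,\nu_\mu$ in which $Z_\mu$ is a variable. Define polynomials $\Theta_\mu$ in the coordinates by $\Theta_1=\theta$ and

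$$
\Theta_\mu=\begin{cases}u_\mu w_\mu&\text{if }Z_\mu=X_0,\\ w_\mu&\text{otherwise.}\end{cases}
$$

Let $B_0$ be the variety given by the following equations.

- **[B.1]** $n_0=-1$ and $\theta w_0=\theta+1$.
- **[B.2]** $u_i=2$ for $1\le i\le r$.
- **[B.3]** For each $\mu\neq1$, we have $u_\mu=\Theta_{\nu_\mu}$. Moreover $n_\mu=-1$ if $Z_\mu=X_0$, while $n_\mu=\xi_i$ if $Z_\mu=X_i$ with $i\geq 1$, and $n_\mu=\eta_i$ if $Z_\mu=Y_i$.
- **[B.4]** $\displaystyle\prod_{c_\mu>0}\Theta_\mu^{c_\mu}=\prod_{c_\mu<0}\Theta_\mu^{-c_\mu}$.

We first describe the power points over $k$ which satisfy [B.1]–[B.3]. At such a point $w_0=\theta^{p-1}$, so [B.1] says that $\theta^p=\theta+1$. Each $\xi_i$ lies in $\mathbb F_p$, and we put $x_i=\langle\xi_i\rangle$. By [B.2], $\eta_i$ lies in $\mathbb F_p$ and $\langle\eta_i\rangle=\langle2^{x_i}\rangle$. Consider the tuple of integers

$$
a=\big(p,x_1,\dots,x_r,\langle2^{x_1}\rangle,\dots,\langle2^{x_r}\rangle\big).
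$$

In each of its three cases, [B.3] gives $\Theta_\mu=\Theta_{\nu_\mu}^{\,Z_\mu(a)}$. By induction on the degree of $\mu$,

$$
\Theta_\mu=\theta^{\mu(a)}.
$$

Conversely, choose any root $\theta\in k$ of $X^p-X-1$ and any integers $0\le x_i<p$. These formulas determine the remaining coordinates one after another, and produce a power point satisfying [B.1]–[B.3].

At such a point, [B.4] says that $\theta^{P(a)}=1$. Put $\|P\|=\sum|c_\mu|$, so that $|P(a)|\le\|P\|p^d$. If $\|P\|p^d<2^p-1$, then Lemma 4.6 shows that $\theta^{P(a)}=1$ is equivalent to $P(a)=0$. By Corollary 4.4, the sets $S(B_0)$ and $S_P$ therefore agree outside

$$
F=\{p:\ \|P\|p^d\ge2^p-1\}.
$$

The set $F$ is finite and can be computed from $P$. Its subset $G=F\cap S_P$ can be computed by exhaustive search. Applying Lemma 4.5 to $B_0$, $F$ and $G$ gives the required variety. ∎

## 5. Examples

### 5.1. Primes of the Form $x^2+1$

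For simple polynomials, the construction can be written out in full.

**Proposition 5.1.** *Consider the nine linear differential equations*

$$
\mathsf E(-1,\theta,v),\qquad \mathsf E(n,\theta,w),\qquad \mathsf E(n,w,v),
$$

*with four parameters $n,\theta,v,w$ subject to $\theta v=\theta+1$. This family is solvable modulo $p$ if and only if $p-1$ is a perfect square.*

*Proof.* By Proposition 4.3, the family is solvable exactly when there are $\theta\in k$ and an integer $0\le x<p$ with $\theta^p=\theta+1$ and $\theta^{x^2}=\theta^{p-1}$. For every prime we have $|x^2-(p-1)|\le(p-1)^2<2^p-1$. By Lemma 4.6, the second equality is thus equivalent to $x^2=p-1$. ∎

Whether this one family is solvable modulo infinitely many primes is therefore Landau's problem on primes of the form $x^2+1$.

### 5.2. Twin Primes

For $P=X_0+2-(X_1+2)(X_2+2)$, the set $S_P$ consists of the primes $p$ for which $p+2$ is composite. Theorem 4.8 gives a family which is solvable modulo almost all primes if and only if there are only finitely many twin primes.

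### 5.3. Hilbert's Tenth Problem

Let $P\in\mathbb Z[X_1,\dots,X_r]$. If $P$ has a zero in $\mathbb N^r$, then $S_P$ contains every prime larger than the coordinates of that zero. Otherwise $S_P$ is empty. Theorem 4.8 and the unsolvability of Hilbert's tenth problem thus answer the question in the introduction.

**Corollary 5.2.** *No algorithm decides whether a Fuchsian family is solvable modulo almost all primes. This remains true under the promise that the family is either solvable modulo almost all primes or solvable modulo none.*

## 6. The Degrees of Undecidability

In Section 5.3, a witness for one prime serves for all larger primes. To reach the second level of the arithmetical hierarchy, we need to force the witness to grow with $p$. The inequality $\langle2^m\rangle\le2^m$ does this, since a large residue certifies a large exponent.

### 6.1. Witnesses That Grow with the Prime

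Let $L(a)=\lfloor\log_2a\rfloor$ for $a\ge1$, and let $L(0)=0$. The iterate $L^H$ is nondecreasing and unbounded. For $a\ge1$, we have $L^H(p)\ge a$ if and only if $p\ge\exp_H(a)$.

**Proposition 6.1.** *Let $R\subseteq\mathbb N^2$ be elementary. There are integers $N,H$ and a computable sequence of varieties $B_e\subseteq\mathbb A^{3N}$ such that, with $g=L^H$:*

1. *if $p\in S(B_e)$, then $R(e,m)$ holds for some $m$ with $g(p)\le m<p$;*
2. *if $g(p)>e$ and $R(e,g(p))$ holds, then $p\in S(B_e)$.*

*Proof.* Take $D$ and $h\ge1$ from Theorem 3.1, and put $H=h+1$. Set $m_0=p$, and consider the equation

$$
D(e,m_H,z)^2+\sum_{j=1}^{H}\big(m_{j-1}+1+s_j-2\langle2^{m_j}\rangle\big)^2=0
$$

in unknowns $m_1,\dots,m_H,s_1,\dots,s_H,z_1,\dots,z_l\in\{0,\dots,p-1\}$. It has the form of Definition 4.7, and its degree and number of unknowns are bounded independently of $e$. Let $B_e$ be the variety given by Theorem 4.8.

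For (1), take a solution of the equation. For each $j$ we have

$$
m_{j-1}<2\langle2^{m_j}\rangle\le2^{m_j+1},
$$

so $m_j\ge L(m_{j-1})$. Hence $g(p)\le m_H<p$. Moreover $R(e,m_H)$ holds, because $D(e,m_H,z)=0$.

For (2), put $m_j=L^j(p)$, so that $1\le m_j<p$ for $1\le j\le H$. Since $H\ge2$ and $g(p)\ge1$, the prime $p$ is odd. From $2^{m_j}\le m_{j-1}\le p$ we then get $2^{m_j}<p$, and so $\langle2^{m_j}\rangle=2^{m_j}$. The integers

$$
s_j=2^{m_j+1}-1-m_{j-1}
$$

satisfy $0\le s_j<2^{m_j}<p$, and they make the sum vanish. Finally, $m_H>e$ gives $e+m_H\le2m_H-1<2^{m_H}$. By Theorem 3.1(2), the equation $D(e,m_H,z)=0$ has a solution with

$$
z_i\le\exp_h(e+m_H)<\exp_H(m_H)\le p.
$$

So $p\in S(B_e)$. ∎

### 6.2. Proof of the Main Theorem

By Lemma 2.4(2), the relation $p\in S(B)$ is decidable. Each of the four problems therefore lies in the class stated. For hardness, we reduce from the index sets of Theorem 3.2, applying Proposition 6.1 to four fixed relations. Each application has its own $H$, $g$ and $N$. Adding unconstrained triples gives a common value of $N$.

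**Some prime.** Let $R(e,m)$ say that $e$ has an active stage $s\le m$. If $W_e$ is empty, then $S(B_e)$ is empty by (1). Otherwise $R(e,m)$ holds for all large $m$, and $S(B_e)$ contains all large primes by (2). The problem is thus $\Sigma^0_1$-hard.

**All primes.** Let $R(e,m)$ say that $e$ has no active stage $s\le m$. Using Lemma 4.5, add to $S(B_e)$ the finitely many primes with $g(p)\le e$, namely those below $\exp_H(e+1)$. If $W_e$ is empty, the resulting set contains every prime by (2). If $s$ is an active stage of $e$, then by (1) it omits every prime with $g(p)>\max(e,s)$. The problem is thus $\Pi^0_1$-hard.

For the last two problems, put $\tau(s)=\exp_s(s)$ and define

$$
Q(e,m)\iff e\text{ has an active stage }s\text{ with }s\le m\le\tau(s).
$$

This relation is elementary, since the computation of $\tau(s)$ can be stopped as soon as it exceeds $m$. For any fixed $H$, it has the following two properties.

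- **(a)** If $W_e$ is finite, then $Q(e,m)$ fails for all large $m$.
- **(b)** If $W_e$ is infinite, there are infinitely many primes $p$ such that $g(p)>e$ and $Q(e,m)$ holds for every $m$ with $g(p)\le m<p$.

Property (a) is immediate. For (b), let $s>\max(e,H)$ be an active stage. By Bertrand's postulate there is a prime $p$ with

$$
\exp_H(s)<p\le2\exp_H(s)\le\exp_{H+1}(s)\le\tau(s).
$$

Then $g(p)\ge s>e$, and every $m$ with $g(p)\le m<p$ satisfies $s\le m\le\tau(s)$. Since $s$ can be taken arbitrarily large, (b) follows.

**Almost all primes.** Let $R$ be the negation of $Q$. If $W_e$ is finite, then $S(B_e)$ contains almost all primes, by (a) and (2). If $W_e$ is infinite, then $S(B_e)$ omits infinitely many primes, by (b) and (1). The problem is thus $\Sigma^0_2$-hard.

**Infinitely many primes.** Let $R=Q$. If $W_e$ is finite, then $S(B_e)$ is finite, by (a) and (1). If $W_e$ is infinite, then $S(B_e)$ is infinite, by (b) and (2). The problem is thus $\Pi^0_2$-hard. ∎

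### 6.3. Densities

The sets of primes in Ax's theorem have densities, by Chebotarev's theorem. For linear differential equations this fails.

**Proposition 6.2.** *There is a variety $B$ such that $S(B)$ has upper density $1$ and lower density $0$ among the primes. This holds both for natural density and for logarithmic density, in which $p$ has weight $1/p$.*

*Proof.* Put $a_0=1$ and $a_{j+1}=\tau(a_j)$. Let $R(e,m)$ say that $a_j\le m<a_{j+1}$ for some even $j$. This relation is elementary, and we take the variety $B=B_0$ of Proposition 6.1.

Suppose that $a_j>H$, and put $X_j=\exp_H(a_j)$. Every prime $p$ with $X_j\le p\le2^{X_j}$ satisfies $a_j\le g(p)<p\le a_{j+1}$. Hence $S(B)$ contains all these primes if $j$ is even, and none of them if $j$ is odd. Among the primes up to $2^X$, the proportion lying below $X$ tends to zero. This holds for counting by Chebyshev's estimates, and for the weights $1/p$ by Mertens' theorem. ∎

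## 7. Homogeneous Systems and $p$-Curvature

Grothendieck's conjecture is formulated for homogeneous systems, so we now restate our results in that setting. Here $K$ denotes $k(t)$ or $K_p$, and $C=K^p$. The *$p$-curvature* of $y'=Ay$ is the $K$-linear operator $(d/dt-A)^p$. By Cartier's theorem [Kat70, Theorem 5.1], applied to its kernel, the $K$-dimension of that kernel equals the $C$-dimension of the space of solutions.

### 7.1. The Rank of the $p$-Curvature

Consider the homogenization of $\mathsf E$:

$$
\mathsf H(n,u,w):\qquad v'=0,\qquad y'=\frac{ny}{t},\qquad z_1'=\frac{y-v}{t-1},\qquad z_2'=\frac{y-wv}{t-u}.
$$

**Lemma 7.1.** *For $n,u,w\in C$, the $p$-curvature of $\mathsf H(n,u,w)$ has rank $1$ if $(n,u,w)$ is a power triple, and rank $2$ otherwise.*

*Proof.* Consider a solution with $v=0$. By Lemma 2.2(2), $y=ct^i$ for some $c\in C$ and $0\le i<p$. Since $y/(t-1)$ is a derivative, Lemma 4.1 gives $c=0$. The solutions with $v=0$ thus form the two-dimensional space where $y=0$ and $z_1,z_2\in C$.

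A solution with $v\ne0$ exists exactly when one with $v=1$ does, that is, when $\mathsf E(n,u,w)$ is solvable. By Proposition 4.3, the solution space has dimension $3$ for a power triple and dimension $2$ otherwise. ∎

### 7.2. Bases of Solutions

If the parameters may be arbitrary constants of $K$, we can ask for a full basis of solutions. Let $\mathsf G(n,u,w,\alpha,\beta)$ be the direct sum of the three systems

$$
\begin{aligned}
v_1'&=0, & z_1'&=\Big(\frac1t-\frac{\alpha}{t-1}\Big)v_1,\\
v_2'&=0, & z_2'&=\Big(\frac1t-\frac{\beta}{t-u}\Big)v_2,\\
y'&=\frac{ny}{t},\qquad & z_3'&=\Big(\frac{\beta}{t-u}-\frac{w\alpha}{t-1}\Big)y.
\end{aligned}
$$

**Lemma 7.2.** *For parameters in $C$, the system $\mathsf G$ has a basis of solutions in $K$ if and only if $(n,u,w)$ is a power triple, $\alpha=(T-1)/T$, and $\beta=(T-u^p)/T$.*

*Proof.* Each summand has the solution $(0,1)$. It therefore has a basis of solutions exactly when it has a solution with nonzero first coordinate. By Lemmas 2.2(1) and 4.1, for the first two summands this means that

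$$
\frac1T=\frac{\alpha}{T-1}\qquad\text{and}\qquad\frac1T=\frac{\beta}{T-u^p}.
$$

Assume that these equalities hold. By Lemmas 2.2 and 4.1, the third summand has such a solution exactly when $n\in\mathbb F_p$ and

$$
0=\rho\left(\frac{\beta t^{\langle n\rangle}}{t-u}-\frac{w\alpha t^{\langle n\rangle}}{t-1}\right)=\frac{\beta u^{\langle n\rangle}}{T-u^p}-\frac{w\alpha}{T-1}=\frac{u^{\langle n\rangle}-w}{T}.
$$

This says that $(n,u,w)$ is a power triple. ∎

**Theorem 7.3.** *For a variety $B\subseteq\mathbb A^{3N}$ and a prime $p$, the following are equivalent:*

1. *$p\in S(B)$;*
2. *the $p$-curvature of $\mathsf H^N$ has rank at most $N$ at some point of $B(\overline{\mathbb F}_p)$;*
3. *the system $\mathsf G^N$ has a basis of solutions in $K$ at some point of $B(C)\times C^{2N}$.*

*Consequently, the Main Theorem and Proposition 6.2 also hold for conditions (2) and (3).*

*Proof.* Ranks add over direct sums. So by Lemma 7.1, condition (2) says that $B(k)$ contains a power point. By Lemma 7.2, condition (3) says that $B(C)$ contains a power point. Both are equivalent to (1) by Corollary 4.4. ∎

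For $K=K_p$, condition (3) is expressed by an existential sentence which does not depend on $p$. The element $t$ need not be named in it, since our arguments apply to any element of derivative $1$. This recovers the undecidability of the asymptotic theory proved in [CH03], using only sentences which say that a linear family has a member with a basis of solutions.

The exact degree also rules out criteria in characteristic zero that are not known to be decidable. For example, the existence of a member over $\overline{\mathbb Q}$ with a basis of algebraic solutions is a recursively enumerable property of a family, since one can search for the parameters and the solutions. A $\Sigma^0_2$-complete set is not $\Pi^0_2$, and so we obtain the following.

**Corollary 7.4.** *No $\Pi^0_2$ property of $B$ is equivalent to the conditions of Theorem 7.3 holding for almost all $p$. In particular, this cannot be characterized by the existence of a member with algebraic solutions in a family over $\overline{\mathbb Q}$ computed from $B$.*

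## 8. Conclusions and Future Work

We have shown that Ax's problem has a negative solution for families of linear differential equations, even when the system is fixed, triangular and Fuchsian, and only the parameter variety changes. The four natural versions of the problem are each as hard as their logical form allows.

Parameters are essential to our construction, so these results do not decide Grothendieck's conjecture itself. Two nearby questions also remain beyond our method. First, the parameters $\alpha$ and $\beta$ in Lemma 7.2 involve $t^p$. For parameters in $\overline{\mathbb F}_p$ we obtain undecidability for solvability and for the rank of the $p$-curvature, but not for its vanishing. Second, the element $\theta$ has degree $p$ over $\mathbb F_p$. We do not know whether solvability remains undecidable when all parameters are required to lie in the prime field.
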